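# Wigner's law for martingales and under nonlinear expectation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limiting spectrum of large symmetric random matrices whose variances are chosen adaptively. For martingale difference entries satisfying Lindeberg's condition, the spectrum is given by the Dyson equation of the realized, random variance profile. No mixing or concentration of the conditional variances is assumed. This yields the Wigner and Marchenko–Pastur laws for entries that are i.i.d. in the sense of Peng. For $G$-Brownian matrices with correlated entries, the same principle holds when the admissible covariances are generated by $e^{o(N)}$ matrices, and this threshold is sharp. For rotation-invariant uncertainty we identify the limit as the set of trajectories of a controlled Dyson equation.

## 1. The problem and previous work

Under a sublinear expectation [19], the variance of an entry is only known to lie in an interval, and it may be chosen after the earlier entries have been seen. What replaces the semicircle law?

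**Nonlinear expectation.** Li, Mi, Song and Yang [12] answer this when all entries share one uncertain volatility (their Assumption 1). The matrix is then a time change of a classical one, and the limits are semicircle and Marchenko–Pastur laws with a random scale. They also introduce the model in which each entry has its own volatility (their Assumption 1′). They show that it loses orthogonal invariance, and obtain no limit for it. I know of no limit theorem for that model, or for Peng-i.i.d. entries.

**Martingale entries.** For independent entries the limit is classical [18, 6, 21]. Martingale-type entries were treated by Götze, Naumov and Tikhomirov [7] and by Merlevède, Peligrad and Peligrad [16]. These results require the conditional variances to be asymptotically deterministic, or to satisfy a mixing condition. Adaptive choices violate both requirements.

**Correlated entries.** Bandeira, Boedihardjo and van Handel [1] show that a Gaussian matrix with small covariance is close to its free model. For matrix martingales, [3] bounds the extreme eigenvalues in terms of a bound on the predictable variance. It does not describe the spectral distribution.

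**The limit equation.** Uniqueness for the McKean–Vlasov equation with a general kernel is listed as open in [22, 12], and it can fail [14]. Wasserstein stability is known for a constant kernel [13], and [2] proves uniqueness of viscosity solutions for a class of kernels.

Theorems 1–4 below are new. They concern the global spectral distribution; no claim is made about extreme eigenvalues or local statistics.

## 2. Results

### Notation and standard facts

Let $\mathbb S_N$ be the space of real symmetric $N\times N$ matrices, $\mu_X$ the empirical spectral measure of $X$, and $\operatorname{tr}=N^{-1}\operatorname{Tr}$. The operator, Hilbert–Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$. Vectors are identified with diagonal matrices. We use the resolvent identity freely, together with
$$\sum_a|B_{aa}|\le\|B\|_1\le\sqrt N\|B\|_2,\qquad \operatorname{Im}B\preceq-\eta\ \Longrightarrow\ \|B^{-1}\|\le1/\eta .$$

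Let $d(\mu,\nu)=\sup|\int f\,d(\mu-\nu)|$, over $f\in C^1$ with $\|f'\|_\infty\le1$ and $\|f'\|_{L^1}\le1$. This distance metrizes weak convergence. The Hoffman–Wielandt and rank inequalities give
$$d(\mu_X,\mu_{X'})\le\min\big\{(\operatorname{tr}(X-X')^2)^{1/2},\ \operatorname{rank}(X-X')/N\big\}.\tag{1}$$

For $A\in\mathbb S_N$, a completely positive map $\mathcal S$ and $\operatorname{Im}z>0$, the **Dyson equation**
$$M=(A-z-\mathcal S(M))^{-1}\tag{2}$$
has a unique solution with $\operatorname{Im}M\succ0$. Moreover $\operatorname{tr}M=\int(x-z)^{-1}\mu(dx)$ for a probability measure $\mu$ [9, 17]. This measure has second moment $\operatorname{tr}A^2+\operatorname{tr}\mathcal S(I)$, and it is symmetric if $A=0$. We need two cases.

* A *profile* is a symmetric matrix $R$ with nonnegative entries. Take $\mathcal S(B)=\operatorname{diag}(\sum_jR_{ij}B_{jj})_i$ and write $\mu=\mu_{A,R}$.
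* A *covariance* is a positive semidefinite operator $\Sigma$ on $(\mathbb S_N,\|\cdot\|_2)$. Take $\mathcal S_\Sigma(B)=\mathbb E[YBY]$ with $Y\sim N(0,\Sigma)$, and write $\mu=\mu_{A,\Sigma}$.

The measure $\mu_{A,R}$ is the law of the operator $A+(\sqrt{R_{ij}}\,c_{ij})$. Here the $c_{ij}=c_{ji}^*$, $i\le j$, are free, circular off the diagonal and semicircular on it [21, 17]. Since (1) holds in any tracial von Neumann algebra,
$$d(\mu_{A,R},\mu_{A,R'})^2\le\frac1N\sum_{i,j}\Big(\sqrt{R_{ij}}-\sqrt{R'_{ij}}\Big)^2,\qquad d(\mu_{A,R},\mu_{A,R'})\le\frac{2r}N,\tag{3}$$
the second bound when $R=R'$ outside $r$ rows and the corresponding columns.

Finally we record a consequence of tightness and analytic continuation.

**(T)** Suppose two sequences of random probability measures have bounded expected second moments, and the difference of their Stieltjes transforms tends to $0$ in probability at each point of some half-plane $\operatorname{Im}z\ge\eta$. Then their $d$-distance tends to $0$ in probability.

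### Martingale entries

Let $n=N(N+1)/2$ and let $(\mathcal F_k)_{0\le k\le n}$ be a filtration. Let $e_1,\dots,e_n$ enumerate the unordered pairs $\{i,j\}$, with $i=j$ allowed. Each $e_k$ is $\mathcal F_{k-1}$-measurable, so the order may itself be adaptive. For $e_k=\{i,j\}$, let $E_k$ have ones in positions $(i,j)$ and $(j,i)$ and zeros elsewhere.

Given square-integrable martingale differences $\xi_k$ and a deterministic $A\in\mathbb S_N$, put
$$X=A+\sum_k\xi_kE_k,\qquad Q_{ij}=\xi_k^2,\quad S_{ij}=\mathbb E[\xi_k^2\mid\mathcal F_{k-1}]\quad\text{for }e_k=\{i,j\}.$$
All these objects depend on $N$.

**Theorem 1.** *Assume that $\sup_N\mathbb E\operatorname{tr}X^2<\infty$ and that*
$$\frac1N\sum_k\mathbb E\big[\xi_k^2\,1_{|\xi_k|>\varepsilon}\big]\to0\qquad\text{for every }\varepsilon>0 .$$
*Then $d(\mu_X,\mu_{A,S})\to0$ and $d(\mu_X,\mu_{A,Q})\to0$ in probability.*

*In particular, if $A=0$ and $\frac1N\sum_i|\sum_jS_{ij}-1|\to0$ in probability, then $\mu_X$ converges in probability to the semicircle law.*

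Band and sparse matrices are included. Proposition 5 gives a rate and an exponential tail bound. One cannot prove the theorem by conditioning on the profile: if $|\xi_{k+1}|$ encodes the sign of $\xi_k$, then $Q$ determines every entry but the last.

### The nonlinear Wigner and Marchenko–Pastur laws

Let $\mathcal N$ be a convex, weakly compact set of centered laws on $\mathbb R$ with uniformly integrable second moments. Their variances fill an interval $[\underline\sigma^2,\overline\sigma^2]$. For a finite ordered family of variables, let $\hat{\mathbb E}$ be the supremum of expectations over all joint laws under which the conditional law of each variable, given its predecessors, lies in $\mathcal N$. This is the usual representation of a family that is i.i.d. in Peng's sense, with $\hat{\mathbb E}[\pm\xi]=0$ and $\hat{\mathbb E}(\xi^2-L)^+\to0$ as $L\to\infty$.

Let $\mathcal K$ be the set of measurable kernels $s:(0,1)^2\to[\underline\sigma^2,\overline\sigma^2]$, and $\mathcal K_{\rm sym}$ the symmetric ones. Define $\mu_s$ for $s\in\mathcal K_{\rm sym}$, and $\pi_{c,s}$ for $s\in\mathcal K$, by their Stieltjes transforms $\int m(u)\,du$ and $\int g(v)\,dv$. Here $m$ and $g$ are the unique families of Stieltjes transforms solving [6, 21, 8]
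$$-\frac1{m(u)}=z+\int s(u,v)m(v)\,dv,\qquad-\frac1{g(v)}=z-c\int\frac{s(u,v)\,du}{1+\int s(u,v')g(v')\,dv'} .$$

**Theorem 2.** *Let $\Psi$ be a bounded continuous function on the space $\mathcal P(\mathbb R)$ of probability measures.*

*(a) Let $Y\in\mathbb S_N$ have Peng-i.i.d. entries on and above the diagonal, taken in any order. Then*
$$\hat{\mathbb E}\,\Psi(\mu_{Y/\sqrt N})\to\sup_{s\in\mathcal K_{\rm sym}}\Psi(\mu_s).$$

*(b) Let $Y$ be $p\times N$ with Peng-i.i.d. entries in any order, and let $p/N\to c\in(0,\infty)$. Then*
$$\hat{\mathbb E}\,\Psi(\mu_{Y^{\top}Y/N})\to\sup_{s\in\mathcal K}\Psi(\pi_{c,s}).$$

The limit is thus a maximal distribution on measures, and it depends on $\mathcal N$ only through $\underline\sigma$ and $\overline\sigma$. It does not depend on the order, although Peng independence is not symmetric.

Put $r(u)=\int s(u,v)\,dv$. The second and fourth moments of $\mu_s$ are $\int r$ and $2\int r^2$, so $\mu_s$ is a semicircle law only if $r$ is constant. For $\underline\sigma<\overline\sigma$ the limit set is therefore strictly larger than the family in [12].

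### $G$-Brownian matrices

Let $\Gamma$ be a compact convex set of covariances. Call a continuous $\mathbb S_N$-valued martingale $(X_t)_{0\le t\le1}$ *$\Gamma$-admissible* if $X_0=A$ and $d\langle X\rangle_t=\Sigma_t\,dt$ with $\Sigma_t\in\Gamma$. The supremum $\hat{\mathbb E}$ of expectations over admissible martingales is the $G$-expectation with uncertainty set $\Gamma$ [4, 5].

For a finite set $\mathcal D\subset\mathbb S_N\setminus\{0\}$, let $\operatorname{cone}\mathcal D$ consist of the covariances $\sum_{D\in\mathcal D}c_D\,D\otimes D$ with $c_D\ge0$. Put
$$\Gamma(\mathcal D,v)=\{\Sigma\in\operatorname{cone}\mathcal D:\ \|\Sigma\|\le v^2,\ \|\mathcal S_\Sigma(I)\|\le1\}.$$

**Theorem 3.** *(a) Let $X$ be $\Gamma(\mathcal D,v)$-admissible. Let $M$ solve (2) for the realized covariance $\bar\Sigma=\int_0^1\Sigma_t\,dt$. For $\operatorname{Im}z\ge5$ and an absolute constant $C$,*
$$\mathbb E\big|\operatorname{tr}(X_1-z)^{-1}-\operatorname{tr}M\big|\le C\big(v^2\log(1+|\mathcal D|)\big)^{1/5}.$$

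*(b) Suppose that $\Gamma_N\subset\operatorname{cone}\mathcal D_N$, that $\|\Sigma\|\le K/N$ on $\Gamma_N$, and that $\operatorname{tr}A^2$ is bounded. If $\log|\mathcal D_N|=o(N)$, then for every bounded continuous $\Psi$,*
$$\hat{\mathbb E}\,\Psi(\mu_{X_1})-\sup_{\Sigma\in\Gamma_N}\Psi(\mu_{A,\Sigma})\to0 .$$

*(c) For every $c>0$, statement (b) becomes false if $\log|\mathcal D_N|=o(N)$ is weakened to $\log|\mathcal D_N|\le cN$.*

Below the threshold, adaptive strategies gain nothing in the limit over constant ones. Assumption 1′ of [12] is the case $\mathcal D_N=\{E_1,\dots,E_n\}$. There $\mathcal S_\Sigma$ acts on diagonal matrices as a profile does, so for $A=0$ the limit is that of Theorem 2(a).

Beyond the threshold we solve the rotation-invariant case. Assume that $\Gamma_N$ is invariant under orthogonal conjugation, and that $c/N\preceq\Sigma\preceq K/N$ on $\Gamma_N$ with $c>0$.

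Let $a^\Sigma$ be the step function on $(0,1)^2$ equal to $N\operatorname{Var}(Y_{ij})$ on cell $(i,j)$, where $Y\sim N(0,\Sigma)$. Its values lie in $[c/2,K]$. Assume that the sets $\mathcal A_N=\{a^\Sigma:\Sigma\in\Gamma_N\}$ converge to a closed set $\mathcal A$, in the Hausdorff sense for the weak $L^2$ topology. By compactness this always holds along subsequences. The limit $\mathcal A$ is convex.

Write $f[x,x']=(f(x)-f(x'))/(x-x')$, with $f[x,x]=f'(x)$. A *path* is a weakly continuous family $(\mu_t)_{0\le t\le1}$ with bounded second moments. We denote the quantile function of $\mu_t$ by $x_t\in L^2(0,1)$.

**Theorem 4.** *Suppose also that $\mu_A\to\mu_0$ weakly and that $\operatorname{tr}A^2$ is bounded. For each measurable $a:[0,1]\to\mathcal A$ there is a unique path $\mu^a$ such that*
$$\int f\,d(\mu_t-\mu_0)=\frac12\int_0^t\!\!\iint a_r(u,v)\,f'[x_r(u),x_r(v)]\,du\,dv\,dr\qquad(f\in C_c^\infty).\tag{4}$$
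*For every bounded continuous $\Psi$ on $C([0,1],\mathcal P(\mathbb R))$,*
$$\hat{\mathbb E}\,\Psi\big((\mu_{X_t})_{t\le1}\big)\to\sup_a\Psi(\mu^a).$$

Formally, (4) says that $\dot x_t(u)=\int a_t(u,v)\,(x_t(u)-x_t(v))^{-1}dv$. The Dyson model of [12] is the case where $\mathcal A$ consists of constants. For $\Gamma_N=\{\underline\sigma^2\Sigma_{\rm GOE}\preceq\Sigma\preceq\overline\sigma^2\Sigma_{\rm GOE}\}$, where $\Sigma_{\rm GOE}=\frac2N\mathrm{Id}$, one gets $\mathcal A=\mathcal K_{\rm sym}$.

The proof also gives uniqueness for the McKean–Vlasov equation of [12] when its drift and the square root of its kernel are Lipschitz (Corollary 8).

## 3. Proof of Theorem 1

Although the profile has $n$ entries, $M$ depends on it only through a vector in $\mathbb C^N$. We condition on a rounded version of that vector, at an entropy cost of order $N$. As in Marton's transportation method [15], this creates only a small drift. We then follow a resolvent that is an exact martingale. This is a discrete form of the random characteristics of von Soosten and Warzel [23].

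**Proposition 5.** *Suppose that $|\xi_k|\le\varepsilon\le\frac12$ and that all row sums of $Q$ and $S$ are at most $1$. Let $R=Q$ or $R=S$, let $\operatorname{Im}z\ge5$, and let $M$ solve (2) for the profile $R$. Put*
$$\Delta=\frac1N\sum_a\big|(X-z)^{-1}_{aa}-M_{aa}\big| .$$
*There is an absolute constant $C$ such that, for all $r\ge0$,*
$$\mathbb P\Big(\Delta>C\varepsilon\sqrt{r+\log(1/\varepsilon)}\Big)\le e^{-Nr}.$$

**Proof.** *Step 1: conditioning.* Let $m=(M_{aa})_a$. Round the real and imaginary parts of each coordinate of $Rm$ toward zero, to a multiple of $\varepsilon$. The rounded vector takes at most $(3/\varepsilon)^{2N}$ values.

Suppose that $\mathbb P(\Delta>t)>e^{-Nr}$. Then $\{\Delta>t\}$ contains an event $\Omega'$ on which the rounded vector equals a deterministic $w$, and for which
$$h:=-\log\mathbb P(\Omega')\le Nr+2N\log(3/\varepsilon).$$
Let $\tilde{\mathbb P}=\mathbb P(\cdot\mid\Omega')$ and $\delta=\varepsilon\sqrt{1+h/N}$. We have $\operatorname{Im}w_a\ge0$, and $|w_a-(Rm)_a|\le2\varepsilon$ holds $\tilde{\mathbb P}$-a.s.

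Since $t<\tilde{\mathbb E}\Delta$, it suffices to prove that $\tilde{\mathbb E}\Delta\le C\delta$. As $\Delta\le1$, we may assume $\delta\le1$.

*Step 2: removing the drift.* Put $\theta_k=\tilde{\mathbb E}[\xi_k\mid\mathcal F_{k-1}]$ and $L_k=\mathbb P(\Omega'\mid\mathcal F_k)$. Then $\theta_k=\mathbb E[\xi_k(L_k/L_{k-1}-1)\mid\mathcal F_{k-1}]$. Pinsker's inequality gives
$$\theta_k^2\le2\varepsilon^2\,\tilde{\mathbb E}[\log(L_k/L_{k-1})\mid\mathcal F_{k-1}].$$
Summing, and using $-\tilde{\mathbb E}\log L_0\le h$,
$$\tilde{\mathbb E}\sum_k\theta_k^2\le2\varepsilon^2h\le2\delta^2N .$$
Let $\mathcal B$ be the set of $i$ with $\sum_{k:\,i\in e_k}\theta_k^2>1$. Then $\tilde{\mathbb E}|\mathcal B|\le4\delta^2N$.

Set $\zeta_k=\xi_k-\theta_k$ if $\sum_{l\le k:\,i\in e_l}\theta_l^2\le1$ for each $i\in e_k$, and set $\zeta_k=0$ otherwise. The condition is predictable, so the $\zeta_k$ are $\tilde{\mathbb P}$-martingale differences. They satisfy
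$$|\zeta_k|\le2\varepsilon,\qquad\sum_{k:\,i\in e_k}\zeta_k^2\le4\quad\text{for every }i.\tag{5}$$

Let $\tilde X=A+\sum\zeta_kE_k$. Then $X-\tilde X$ is $\sum\theta_kE_k$ plus a matrix of rank at most $2|\mathcal B|$. Hence
$$\tilde{\mathbb E}\,\|(X-z)^{-1}-(\tilde X-z)^{-1}\|_1\le C\delta N.\tag{6}$$
Since the row sums of $Q$ are at most $1$, Cauchy–Schwarz also gives
$$\tilde{\mathbb E}\sum_k|\zeta_k^2-\xi_k^2|\le\tilde{\mathbb E}\Big[|\mathcal B|+\sum_k(2|\xi_k\theta_k|+\theta_k^2)\Big]\le C\delta N.\tag{7}$$

*Step 3: comparing $Q$ and $S$.* Let $u,v\in\{\pm1\}^N$. Then $u^\top(Q-S)v$ is a sum of $\mathbb P$-martingale differences. They are bounded by $2\varepsilon^2$, and their conditional variances sum to at most $4\varepsilon^2N$. Take $\lambda=\delta/(2\varepsilon^2)$. The inequality $e^x\le1+x+x^2$ for $|x|\le1$ gives
$$\mathbb E\,e^{\lambda u^\top(Q-S)v}\le e^{4\lambda^2\varepsilon^2N}=e^{N+h}.$$
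Let $Z=\max_{u,v}u^\top(Q-S)v$. By Jensen's inequality,
$$\lambda\tilde{\mathbb E}Z\le h+N\log4+N+h\le3(N+h).$$
So $\tilde{\mathbb E}Z\le6\delta N$, and therefore
$$\tilde{\mathbb E}\,\|(Q-R)m\|_1\le12\,\delta N.\tag{8}$$

*Step 4: a resolvent martingale.* Define
$$G_0=(A-z-w)^{-1},\qquad G_k=G_{k-1}-\zeta_kG_{k-1}E_kG_{k-1}.$$
This is a $\tilde{\mathbb P}$-martingale of complex symmetric matrices. We claim that $\|G_k\|\le\frac13$ and
$$G_k^{-1}=A-z-w+\sum_{l\le k}(\zeta_lE_l+T_l),\qquad T_l=\sum_{p\ge1}\zeta_l^{p+1}E_l(G_{l-1}E_l)^p.\tag{9}$$
This is clear for $k=0$. Suppose it holds up to $k-1$. Expanding $G_k^{-1}=G_{k-1}^{-1}(I-\zeta_kG_{k-1}E_k)^{-1}$ gives (9). Each $T_l$ with $l\le k$ is supported on the block $e_l\times e_l$ and has norm at most $\zeta_l^2/2$. By (5), $\operatorname{Im}\sum_{l\le k}T_l\preceq2$. Thus $\operatorname{Im}G_k^{-1}\preceq-3$, which proves the claim.

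*Step 5: the diagonal of $G_k$ barely moves.* Fix an index $a$ and put
$$\Lambda_a=\max_k|G_k(a,a)-G_0(a,a)|,\qquad U_k=\sum_b\max_{l\le k}|G_l(a,b)|^2,\qquad U_{-1}=0 .$$
The conditional Doob inequality gives, for $0\le k\le n$,
$$\tilde{\mathbb E}[U_n-U_{k-1}\mid\mathcal F_k]\le\sum_b\tilde{\mathbb E}\Big[\max_{l\ge k}|G_l(a,b)|^2\,\Big|\,\mathcal F_k\Big]\le4\,\tilde{\mathbb E}\big[\|G_n\|^2\mid\mathcal F_k\big]\le\tfrac49 .$$
Since $U_n^2\le2\sum_{k=0}^n(U_k-U_{k-1})(U_n-U_{k-1})$, it follows that $\tilde{\mathbb E}U_n^2\le2(4/9)^2\le1$.

For $e_k=\{i,j\}$, the $k$-th increment of $G_\cdot(a,a)$ has modulus at most $4\varepsilon|G_{k-1}(a,i)G_{k-1}(a,j)|$. Each pair occurs once, so the squared moduli sum to at most $16\varepsilon^2U_n^2$. By Doob's inequality,
$$\tilde{\mathbb E}\Lambda_a\le8\varepsilon.\tag{10}$$

*Step 6: conclusion.* By (9), $G_n^{-1}=\tilde X-z+(\sum_kT_k-w)$. We pass from $\sum T_k$ to $w$ by four replacements. Each costs at most $C\delta N$ in expected trace norm.

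1. Replace $\sum T_k$ by $\sum\xi_k^2E_kG_{k-1}E_k$. The cost is at most $C\sum(|\zeta_k|^3+|\zeta_k^2-\xi_k^2|)$, which is controlled by (5) and (7).
2. Delete the off-diagonal part. Its $(i,j)$ entry has modulus at most $Q_{ij}$, so its trace norm is at most $\sqrt N(\sum Q_{ij}^2)^{1/2}\le\varepsilon N$.
3. The $i$-th diagonal entry is $\sum_jQ_{ij}G_{k(i,j)-1}(j,j)$, where $e_{k(i,j)}=\{i,j\}$. Replace it by $(Qm)_i$. Since $\|G_0-M\|\le\varepsilon$, the total cost is at most $\sum_j(\Lambda_j+\varepsilon)$, which is controlled by (10).
4. Replace $Qm$ by $Rm$ using (8), and then by $w$.

Hence $\tilde{\mathbb E}\|G_n-(\tilde X-z)^{-1}\|_1\le C\delta N$. Also $|G_n(a,a)-M_{aa}|\le\Lambda_a+\varepsilon$. Together with (6) and (10), these give $\tilde{\mathbb E}\Delta\le C\delta$. ∎

**Proof of Theorem 1.** Choose $\varepsilon=\varepsilon_N\to0$ so slowly that $\frac1N\sum_k\mathbb E[\xi_k^21_{|\xi_k|>\varepsilon/2}]\to0$. Put
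$$\xi_k'=\xi_k1_{|\xi_k|\le\varepsilon/2}-\mathbb E[\xi_k1_{|\xi_k|\le\varepsilon/2}\mid\mathcal F_{k-1}].$$
Then $\frac1N\sum_k\mathbb E(\xi_k-\xi_k')^2\to0$. For $R\in\{Q,S\}$ and $e_k=\{i,j\}$, the triangle inequality gives
$$\mathbb E\Big(\sqrt{R_{ij}}-\sqrt{R'_{ij}}\Big)^2\le\mathbb E(\xi_k-\xi_k')^2.$$
By (1) and (3) we may therefore assume that $|\xi_k|\le\varepsilon$.

Fix $L\ge1$. Replace $\xi_k$ by $0$ whenever, for some $i\in e_k$,
$$\sum_{l<k:\,i\in e_l}\big(\xi_l^2+\mathbb E[\xi_l^2\mid\mathcal F_{l-1}]\big)>L .$$
This rule is predictable. It changes $X$, $Q$ and $S$ only in the rows and columns $i$ with $\sum_j(Q_{ij}+S_{ij})>L$. The expected number of these is $O(N/L)$. By (1) and (3), the three measures move by $O(1/L)$ in expected distance, uniformly in $N$.

The new row sums are at most $L+1$. After dividing the matrix by $\sqrt{L+1}$, Proposition 5 and (T) prove the two convergences for the modified matrix. Now let $L\to\infty$.

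For the last assertion, put $r_i=\sum_jS_{ij}$. Divide $S_{ij}$ by $\max(1,r_i,r_j)$, and then increase the diagonal until every row sum equals $1$. The resulting profile $S'$ satisfies $\sum_{i,j}|S_{ij}-S'_{ij}|\le5\sum_i|r_i-1|$. Equation (2) for $S'$ is solved by a scalar matrix, so $\mu_{0,S'}$ is the semicircle law. Apply (3). ∎

## 4. Proof of Theorem 2

(a) Take any sequence of admissible joint laws, and let $X=Y/\sqrt N$. Uniform integrability gives the hypotheses of Theorem 1. Let $s$ be the random step kernel with values $NS_{ij}$. Then $s\in\mathcal K_{\rm sym}$ and $\mu_{0,S}=\mu_s$.

The measures $\mu_s$ have bounded second moments, so they lie in a compact set. Hence $\Psi(\mu_X)-\Psi(\mu_s)\to0$ in probability. Taking nearly optimal laws gives $\limsup\hat{\mathbb E}\Psi(\mu_X)\le\sup_s\Psi(\mu_s)$.

Conversely, fix $s\in\mathcal K_{\rm sym}$ and let $s_N$ be obtained by averaging $s$ over the cells of side $1/N$. Since $\mathcal N$ is convex, we can take independent entries with laws in $\mathcal N$ and variances given by $s_N$. Theorem 1 gives $d(\mu_X,\mu_{s_N})\to0$ in probability.

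The measure $\mu_s$ is symmetric. Its $2k$-th moment is the sum, over rooted plane trees with $k$ edges, of $\int\prod_{\text{edges }ij}s(u_i,u_j)\,du$. Since $s_N\to s$ boundedly and in $L^1$, we get $\mu_{s_N}\to\mu_s$. This proves the lower bound.

(b) Apply Theorem 1 to
$$X=\frac1{\sqrt N}\begin{pmatrix}0&Y\\Y^\top&0\end{pmatrix}.$$
Let $s\in\mathcal K$ be the step kernel of the conditional variances of $Y$. The pair $(\mu,\pi)=(\mu_X,\mu_{Y^\top Y/N})$ satisfies
$$(p+N)\int\phi(x^2)\,d\mu=2N\int\phi\,d\pi+(p-N)\phi(0).$$

The pair $(\mu_{0,S},\pi_{p/N,s})$ satisfies the same identity. Indeed, let $\tilde m_i$ ($i\le p$) and $m_j$ ($j\le N$) be the diagonal entries of $M$. Eliminating $\tilde m$ from (2) gives $m_j(z)=zg_j(z^2)$. Moreover
$$\sum_i(1+z\tilde m_i)=-\sum_{i,j}S_{ij}\tilde m_im_j=\sum_j(1+zm_j).$$
These two facts give the identity for $\phi(x)=(x-z^2)^{-1}$, which suffices.

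By Theorem 1 and (T), $d(\mu_{Y^\top Y/N},\pi_{p/N,s})\to0$ in probability. The moments of $\pi_{c,s}$ are polynomials in $c$ whose coefficients are sums of tree integrals of $s$. Thus $\pi_{c,s}$ is continuous in $c$, uniformly in $s$, and continuous in $s$ for the $L^1$ norm. Conclude as in (a). ∎

## 5. Proof of Theorem 3

Normalize $\|D\|_2=1$ on $\mathcal D$. For a linear map $T$ on $(M_N(\mathbb C),\|\cdot\|_2)$, let $\|T\|$ and $\|T\|_{HS}$ be its operator and Hilbert–Schmidt norms. The next lemma uses Maurey's empirical method [20].

**Lemma 6.** *Let $v,\delta\in(0,1]$ and $L=\lceil N/\delta^2\rceil$. There is a set $\mathcal T$ of at most $(1+|\mathcal D|)^L$ completely positive maps, each with $\|T\|\le2$ and $\|T\|_{HS}^2\le8N$, with the following property. For every $\Sigma\in\Gamma(\mathcal D,v)$ and every $B$ with $\|B\|\le1$, some $T\in\mathcal T$ satisfies*
$$\|\mathcal S_\Sigma(B)-T(B)\|_1\le10\,\delta N .$$

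**Proof.** To each tuple $D_1,\dots,D_L\in\sqrt{N/L}\,\mathcal D\cup\{0\}$ associate the map $\hat{\mathcal S}(B)=\sum D_lBD_l$. Let $\Pi$ be the spectral projection of $\hat{\mathcal S}(I)$ for the interval $[0,2]$. Put $D_l'=\Pi D_l\Pi$ and $T(B)=\sum D_l'BD_l'$.

Then $T(I)\preceq2$, so $\|T\|\le2$ by Cauchy–Schwarz. Also $\|T\|_{HS}\le\|\hat{\mathcal S}\|_{HS}$, because $T$ is a compression of $\hat{\mathcal S}$. Let $\mathcal T$ consist of those maps $T$ with $\|T\|_{HS}^2\le8N$.

Let $\Sigma=\sum c_DD\otimes D$ and $\mathcal S=\mathcal S_\Sigma$. We have $\sum c_D=\operatorname{Tr}\mathcal S(I)\le N$ and $\|\mathcal S\|_{HS}^2=\operatorname{Tr}\Sigma^2\le v^2N$. Draw the $D_l$ independently, equal to $\sqrt{N/L}\,D$ with probability $c_D/N$ and to $0$ otherwise. Then $\mathbb E\hat{\mathcal S}=\mathcal S$, and
$$\mathbb E\|\hat{\mathcal S}(B)-\mathcal S(B)\|_2^2\le N^2/L\le\delta^2N,\qquad\mathbb E\|\hat{\mathcal S}\|_{HS}^2\le v^2N+N^2/L\le2N .$$
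The first bound also holds with $I$ in place of $B$. Fix an outcome in which these three quantities are at most four times their bounds. Then $T\in\mathcal T$ and $\|\hat{\mathcal S}(B)-\mathcal S(B)\|_1\le2\delta N$.

Let $u$ be a unit eigenvector of $\hat{\mathcal S}(I)$ with eigenvalue $\rho>2$. Then $\rho\le2(\rho-1)^2\le2\langle u,(\hat{\mathcal S}(I)-\mathcal S(I))u\rangle^2$. Therefore
$$\sum_l\|D_l-D_l'\|_2^2\le2\operatorname{Tr}\big((I-\Pi)\hat{\mathcal S}(I)\big)\le4\|\hat{\mathcal S}(I)-\mathcal S(I)\|_2^2\le16\delta^2N .$$
Since $\sum\|D_l\|_2^2\le N$, Cauchy–Schwarz gives $\|\hat{\mathcal S}(B)-T(B)\|_1\le8\delta N$. ∎

**Proof of (a).** Define $\delta$ by $\delta^5=v^2\log(1+|\mathcal D|)$. We may assume $\delta\le\frac12$, so that $v\le1$.

For $\Sigma\in\Gamma(\mathcal D,v)$, the map $\mathcal S_\Sigma$ is a contraction in operator norm. It is self-dual, so it is also a contraction in trace norm. By convexity, $\bar\Sigma\in\Gamma(\mathcal D,v)$.

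*A net for $w=\mathcal S_{\bar\Sigma}(M)$.* Define deterministic sets
$$\mathcal W_0=\{0\},\qquad\mathcal W_{j+1}=\{T((A-z-W)^{-1}):T\in\mathcal T,\ W\in\mathcal W_j\}.$$
Their elements have positive semidefinite imaginary part. Let $d_j$ be the trace-norm distance from $w$ to $\mathcal W_j$. Then $d_0\le N$. Equation (2), the resolvent identity and Lemma 6 give $d_{j+1}\le d_j/25+10\delta N$. For $r=\lceil\log(1/\delta)\rceil$ we obtain $d_r\le12\delta N$, and $|\mathcal W_r|\le|\mathcal T|^r$.

*Resolvent martingales.* For $W\in\mathcal W_r$, solve pathwise
$$V_t=\int_0^t\mathcal S_{\Sigma_s}(G_s)\,ds,\qquad G_t=(X_t-z-W+V_t)^{-1}.$$
While $\|V_t\|\le1$ we have $\|G_t\|\le\frac14$, and hence $\|V_t\|\le\frac14$. So there is a unique adapted solution on $[0,1]$. Itô's formula gives $dG_t=-G_t\,dX_t\,G_t$.

Put $Y_t^W=G_t-G_0$. For a fixed matrix $B$, the martingale $\operatorname{Re}\operatorname{Tr}(B^*Y_t^W)$ has quadratic variation at most $v^2\|B\|_2^2$. Hence
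$$\mathbb E\exp\operatorname{Re}\operatorname{Tr}(B^*Y_t^W)\le\exp(v^2\|B\|_2^2/2).$$

Let $T\in\mathcal T\cup\{T_0\}$, where $T_0(B)=\operatorname{tr}(B)I$. Take $B=T^*g/(\sqrt8\,v)$ and average over a standard Gaussian $g\in M_N(\mathbb C)\cong\mathbb R^{2N^2}$. If $s_i\le2$ are the singular values of $T$ as a real-linear map, this gives
$$\mathbb E\exp\frac{\|T(Y_t^W)\|_2^2}{16v^2}\le\prod_i(1-s_i^2/8)^{-1/2}\le\exp\Big(\sum_is_i^2/8\Big)\le e^{2N}.$$
Let $Z_t=\max_{T,W}\|T(Y_t^W)\|_1$. By Jensen's inequality,
$$(\mathbb EZ_t)^2\le16v^2N\big(2N+\log(2|\mathcal T|^{r+1})\big)\le Cr\delta^3N^2\le C\delta^2N^2 .$$

*Conclusion.* For each outcome choose $W\in\mathcal W_r$ with $\|W-w\|_1\le12\delta N$. For this $W$ we have $\|G_0-M\|_1\le\delta N$, and
$$V_1-W=\int_0^1\mathcal S_{\Sigma_t}(Y_t^W)\,dt+\mathcal S_{\bar\Sigma}(G_0-M)+(w-W).$$
By Lemma 6, the integrand has trace norm at most $10\delta N+Z_t$. Therefore
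$$\|G_1-(X_1-z)^{-1}\|_1\le\|V_1-W\|_1\le23\,\delta N+\int_0^1Z_t\,dt .$$
Finally, $|\operatorname{Tr}(G_1-M)|\le Z_1+\delta N$. Take expectations and divide by $N$. ∎

**Proof of (b).** The bound $\|\Sigma\|\le K/N$ implies $\|\mathcal S_\Sigma(I)\|\le K$. So after scaling, (a) applies with $v^2=1/N$. By (T), $d(\mu_{X_1},\mu_{A,\bar\Sigma})\to0$ in probability for every sequence of admissible martingales.

The measures $\mu_{A,\Sigma}$ lie in a fixed compact set, and $\bar\Sigma\in\Gamma_N$. This gives the upper bound on $\hat{\mathbb E}\Psi(\mu_{X_1})$. Constant covariances give the lower bound. ∎

**Proof of (c).** Let $\mathcal D=\{uv^\top+vu^\top:u,v\in\{\pm1\}^N\}$, so that $|\mathcal D|\le4^N$. Let $\Theta=I+V$, where $V\in\mathbb S_N$ has zero diagonal and $\|V\|\le\frac12$.

We use Krivine's construction [10]. The matrix $I+(\sin\frac\pi2V_{ij})_{ij}$ is positive definite, because the operator norm is submultiplicative for Schur products and $\sinh\frac\pi4<1$. Let $u$ be the sign vector of a centered Gaussian vector with this covariance. The arcsine formula gives $\mathbb Euu^\top=\Theta$.

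Let $v$ be an independent copy of $u$, and let $\Sigma_\Theta\in\operatorname{cone}\mathcal D$ be the covariance of $(uv^\top+vu^\top)/\sqrt{2N}$. Then
$$\langle B,\Sigma_\Theta B\rangle=\tfrac2N\operatorname{Tr}(B\Theta B\Theta),\qquad\mathcal S_{\Sigma_\Theta}(I)=\Theta+\Theta^2/N .$$
In particular $\Sigma_I=\Sigma_{\rm GOE}$ and $\|\Sigma_\Theta\|\le9/(2N)$. Let $\Gamma_N$ be the convex hull of the $\Sigma_\Theta$, and let $A=0$.

Use $\Sigma_I$ until time $\frac12$, and let $Z$ be the off-diagonal part of $X_{1/2}$. Then $\|Z\|\to\sqrt2$ and $\operatorname{tr}Z^2\to\frac12$ in probability. From time $\frac12$ on, use $\Sigma_\Theta$ with $V=\frac14Z\,1_{\|Z\|\le2}$. Then
$$\mathbb E\operatorname{tr}X_1^3=\tfrac32\,\mathbb E\operatorname{tr}\big(X_{1/2}(\Theta+\Theta^2/N)\big)\to\tfrac3{16},$$
while $\mathbb E\operatorname{tr}X_1^4$ stays bounded.

Let $f$ be $x^3$ truncated at a large level, and let $\Psi(\mu)=\int f\,d\mu$. Then $\liminf\hat{\mathbb E}\Psi(\mu_{X_1})>0$. But $f$ is odd and every $\mu_{0,\Sigma}$ is symmetric, so $\Psi(\mu_{0,\Sigma})=0$.

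For $c<2$, carry out the same construction in a corner of size $\lfloor cN/2\rfloor$. Then $\log|\mathcal D|\le cN$, and the third moment still has a positive limit. ∎

## 6. Proof of Theorem 4

We first prove a stability estimate for paths satisfying
$$\int f\,d(\mu_t-\mu_0)=\int_0^t\Big[\int\beta f'\,d\mu_r+\frac12\iint\alpha_r(x,x')f'[x,x']\,d\mu_r\,d\mu_r\Big]dr\qquad(f\in C_c^\infty).\tag{11}$$
The coefficients are Borel, with $|\beta(x)|\le C(1+|x|)$ and $0\le\alpha_r(x,x')\le C(1+x^2+x'^2)$. No density is assumed. Write $a_r(u,v)=\alpha_r(x_r(u),x_r(v))$. Norms and inner products of quantile functions are taken in $L^2(0,1)$.

**Lemma 7.** *(i) For almost every $r$, $\alpha_r(x,x)=0$ at every atom $x$ of $\mu_r$.*

*(ii) If $\tilde\mu$ solves (11) with coefficients $\tilde\alpha,\tilde\beta$, then*
$$\|x_t-\tilde x_t\|^2\le\|x_0-\tilde x_0\|^2+\int_0^t\Big[2\langle x_r-\tilde x_r,\beta(x_r)-\tilde\beta(\tilde x_r)\rangle+\iint\big(\sqrt{a_r}-\sqrt{\tilde a_r}\big)^2du\,dv\Big]dr .$$

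**Proof.** By a cutoff and dominated convergence, (11) holds for all smooth $f$ with bounded $f''$. Taking $f=x^2$ gives
$$\|x_t\|^2=\|x_0\|^2+\int_0^t\Big[2\langle x_r,\beta(x_r)\rangle+\iint a_r\Big]dr.\tag{12}$$
Together with weak continuity, this shows that $t\mapsto x_t$ is continuous in $L^2$.

For nondecreasing $y\in L^2(0,1)$, define
$$J_r(y)=\iint_{x_r(u)\ne x_r(v)}a_r(u,v)\frac{y(u)-y(v)}{x_r(u)-x_r(v)}\,du\,dv .$$
The integrand is nonnegative, so $J_r$ is lower semicontinuous by Fatou's lemma. We claim that, for $s<t$,
$$\langle x_t-x_s,y\rangle\ge\int_s^t\big[\langle\beta(x_r),y\rangle+\tfrac12J_r(y)\big]dr.\tag{13}$$
By lower semicontinuity we may assume that $y$ is smooth and strictly increasing on $[0,1]$.

Let $\rho_\varepsilon$ be the $N(0,\varepsilon^2)$ density. Let $F_r^\varepsilon$ and $x_r^\varepsilon$ be the distribution and quantile functions of $\mu_r*\rho_\varepsilon$. With $Y(p)=\int_0^py$,
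$$\langle x_t^\varepsilon-x_s^\varepsilon,y\rangle=\int_{\mathbb R}\big[Y(F_s^\varepsilon(q))-Y(F_t^\varepsilon(q))\big]dq .$$
By (11), $r\mapsto F_r^\varepsilon(q)$ is absolutely continuous. The chain rule and Fubini's theorem turn the right side into
$$\int_s^t\Big[\int\beta\,\tau_r^\varepsilon\,d\mu_r+\frac12\iint\alpha_r\,\tau_r^\varepsilon[x,x']\,d\mu_r\,d\mu_r\Big]dr,\qquad\tau_r^\varepsilon=\rho_\varepsilon*(y\circ F_r^\varepsilon).\tag{14}$$
The functions $\tau_r^\varepsilon$ are nondecreasing and uniformly bounded.

Let $\gamma$ be a standard normal variable, with distribution function $\Phi$. Then
$$\tau_r^\varepsilon(x)=\mathbb E\,y(F_r^\varepsilon(x+\varepsilon\gamma)),\qquad\varepsilon(\tau_r^\varepsilon)'(x)=\mathbb E\big[\gamma\,y(F_r^\varepsilon(x+\varepsilon\gamma))\big].$$
As $\varepsilon\to0$, we have $F_r^\varepsilon(x+\varepsilon\gamma)\to\mu_r(-\infty,x)+\mu_r\{x\}\Phi(\gamma)$. This has two consequences:

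* $\tau_r^\varepsilon(x)$ converges to the conditional mean of $y(u)$ given $x_r(u)=x$, for $u$ uniform on $(0,1)$.
* At each atom $x$, the quantity $\varepsilon(\tau_r^\varepsilon)'(x)$ has a positive limit, so $\tau_r^\varepsilon[x,x]\to+\infty$.

Since $\|x_r^\varepsilon-x_r\|\le\varepsilon$, the quantity (14) tends to the finite limit $\langle x_t-x_s,y\rangle$. Apply dominated convergence to its first term and Fatou's lemma to its second. The region $x\ne x'$ gives (13), and the diagonal gives (i).

For (ii), take a partition $(t_k)$ of $[0,t]$ and write
$$\langle x_t,\tilde x_t\rangle-\langle x_0,\tilde x_0\rangle=\sum_k\big[\langle x_{t_{k+1}}-x_{t_k},\tilde x_{t_k}\rangle+\langle\tilde x_{t_{k+1}}-\tilde x_{t_k},x_{t_{k+1}}\rangle\big].$$
Apply (13) to each term and let the mesh tend to zero. Continuity in $L^2$, lower semicontinuity and Fatou's lemma give
$$\langle x_t,\tilde x_t\rangle-\langle x_0,\tilde x_0\rangle\ge\int_0^t\big[\langle\beta(x_r),\tilde x_r\rangle+\langle\tilde\beta(\tilde x_r),x_r\rangle+\tfrac12J_r(\tilde x_r)+\tfrac12\tilde J_r(x_r)\big]dr .$$

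By (i), $a_r\tilde a_r=0$ almost everywhere on the set where $x_r(u)=x_r(v)$ or $\tilde x_r(u)=\tilde x_r(v)$. Off this set, the ratios appearing in $J_r(\tilde x_r)$ and $\tilde J_r(x_r)$ are reciprocal. The arithmetic–geometric mean inequality therefore gives
$$\tfrac12J_r(\tilde x_r)+\tfrac12\tilde J_r(x_r)\ge\iint\sqrt{a_r\tilde a_r}\,.$$
Combining this with (12) for both paths proves (ii). ∎

**Corollary 8.** *If $b$ and $\sqrt H$ are Lipschitz, then (11) with $\beta=b$ and $\alpha=H$ has at most one solution path with a given initial law. Any two solution paths satisfy $W_2(\mu_t,\tilde\mu_t)\le e^{Ct}W_2(\mu_0,\tilde\mu_0)$.*

This follows from Lemma 7(ii) and Gronwall's inequality. The McKean–Vlasov equation of [12] is a pathwise time change of this one.

**Proof of Theorem 4.** *Uniqueness.* Let a path solve (4). Let $\alpha$ be the conditional expectation of $a_r(u,v)$ given $(r,x_r(u),x_r(v))$, under Lebesgue measure on $(0,1)^3$. Then (11) holds with $\beta=0$ and $c/2\le\alpha\le K$.

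By Lemma 7(i), $\mu_r$ has no atoms for almost every $r$. For such $r$ the function $x_r$ is injective, so $a_r(u,v)=\alpha_r(x_r(u),x_r(v))$ almost everywhere. Two solutions of (4) with the same control thus have $a=\tilde a$ in Lemma 7(ii), and they coincide.

*Upper bound.* Let $X$ be $\Gamma_N$-admissible and let $f\in C_c^\infty$. By Itô's formula,
$$\operatorname{tr}f(X_t)-\operatorname{tr}f(A)-\int_0^t\mathcal L_f(X_r,\Sigma_r)\,dr$$
is a martingale with quadratic variation at most $K\|f'\|_\infty^2/N^2$. Here
$$\mathcal L_f(X,\Sigma)=\tfrac12\,\mathbb E\,D^2(\operatorname{tr}f)(X)[Y,Y],\qquad Y\sim N(0,\Sigma).$$

Choose measurably an orthogonal $U$ that diagonalizes $X$ with increasing eigenvalues $\lambda_i$. Then
$$D^2(\operatorname{Tr}f)(X)[Y,Y]=\sum_{i,j}f'[\lambda_i,\lambda_j]\,(U^\top YU)_{ij}^2 .$$
By invariance, the covariance $\Sigma'$ of $U^\top YU$ lies in $\Gamma_N$. If $x$ is the quantile function of $\mu_X$, we obtain
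$$\mathcal L_f(X,\Sigma)=\frac12\iint a^{\Sigma'}(u,v)f'[x(u),x(v)]\,du\,dv.\tag{15}$$
Thus $(\mu_{X_t})$ satisfies (4), up to a vanishing error, with a random control $a^N_t\in\mathcal A_N$.

The drifts (15) are bounded, and $\mathbb E\sup_t\operatorname{tr}X_t^2$ is bounded by Doob's inequality. So the laws of $(\mu_{X_t})_t$ are tight in $C([0,1],\mathcal P(\mathbb R))$, and their limit points are carried by paths. The controls $a^N$ lie in a weakly compact subset of $L^2((0,1)^3)$. Pass to a subsequence, and to a Skorokhod representation in which the pair converges almost surely to some $(\mu,a)$.

The quantile functions converge almost everywhere. Hence $f'[x_r^N(u),x_r^N(v)]$ converges strongly in $L^2((0,1)^3)$, and $(\mu,a)$ solves (4). Time averages of $a^N$ over intervals lie in $\mathcal A_N$, so those of $a$ lie in $\mathcal A$. By Lebesgue differentiation, $a_t\in\mathcal A$ for almost every $t$.

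Every limit point is therefore carried by the set of solutions $\mu^a$. This gives $\limsup\hat{\mathbb E}\Psi\le\sup_a\Psi(\mu^a)$.

*Existence and lower bound.* Fix a measurable $a:[0,1]\to\mathcal A$ and put $t_k=kN^{-2}$. The average of $a$ over $[t_k,t_{k+1})$ lies in $\mathcal A$. Choose $\Sigma^k\in\Gamma_N$ such that $a^{\Sigma^k}$ is nearest to this average, in a fixed metric for the weak topology. Set $a_t^N=a^{\Sigma^k}$ on $[t_k,t_{k+1})$. Then $a^N\to a$ weakly.

On $[t_k,t_{k+1})$ let $\Sigma_t$ be the covariance of $UYU^\top$, where $Y\sim N(0,\Sigma^k)$ and $U$ diagonalizes $X_{t_k}$ with increasing eigenvalues. This defines an admissible martingale. On each such interval, $\mathbb E\|X_t-X_{t_k}\|_2^2\le K/N$.

Fourier inversion and Duhamel's formula give
$$|D^3(\operatorname{tr}f)(X)[Y,Y,B]|\le C_f\operatorname{tr}(Y^2)\,\|B\| .$$
So $\mathcal L_f(\cdot,\Sigma)$ is Lipschitz in operator norm, uniformly in $N$ and $\Sigma\in\Gamma_N$. Apply (15) at $X_{t_k}$, and use Weyl's inequality to return to the eigenvalues of $X_t$. This gives
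$$\mathbb E\Big|\mathcal L_f(X_t,\Sigma_t)-\frac12\iint a_t^N\,f'[x_t^N(u),x_t^N(v)]\,du\,dv\Big|\le C_{f,K}\,N^{-1/2}.$$

By the compactness argument above, limit points of $(\mu_{X_t})_t$ exist and solve (4) with the prescribed control $a$. This proves existence. By uniqueness, $(\mu_{X_t})_t\to\mu^a$ in probability. Hence $\liminf\hat{\mathbb E}\Psi\ge\Psi(\mu^a)$ for every $a$. ∎

Large-$N$ limits of matrix control problems with a controlled drift are studied in [11]. In Theorem 4 the control acts on the covariance.
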